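\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Brunn--Minkowski Inequalities for Killed Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the probability that an isotropic $\alpha$-stable process in $\R^d$ hits a compact set before an independent exponential time, and the mean volume of the corresponding sausage. For $0<\alpha\le1$ we prove that hitting probabilities of convex sets have convex superlevel sets, as Borell showed for killed Brownian motion. In the same range we obtain a sharp Brunn--Minkowski inequality for the mean volume, valid for all compact sets, and find its equality cases among convex bodies. The inequalities for volume and for Riesz capacity are its two limiting cases. We also prove a Brunn--Minkowski inequality for Bessel capacities. In contrast, for every convex body other than a ball, Borell's theorem fails at a suitable killing rate when $\alpha$ is close enough to $2$.
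\end{abstract}

\maketitle

\section{Introduction}
Let $\mathbf X=(X_t)_{t\ge0}$ be the isotropic $\alpha$-stable process in $\R^d$, and let $\zeta$ be an independent exponential time with rate $q=\rho^{-\alpha}$. For a compact set $K\subset\R^d$, put $D_K=\inf\{t\ge0:X_t\in K\}$. The hitting probability of $K$ for the process killed at time $\zeta$ is
$$
u_{K,\rho}(x)=\PP_x(D_K<\zeta)=\EE_x e^{-qD_K},
$$
and its integral is the mean volume of the stable sausage,
$$
S(K,\rho)=\int_{\R^d}u_{K,\rho}(x)\,\ud x=\EE_0\Big|\bigcup_{0\le t<\zeta}(X_t+K)\Big|.
$$
The number $qS(K,\rho)$ is the $q$-capacity of $K$, that is, its capacity in the fractional Sobolev space with squared norm $\|(-\Delta)^{\alpha/4}v\|_2^2+q\|v\|_2^2$.

For Brownian motion, such quantities behave well under Minkowski addition. Gabriel \cite{Gabriel} proved that harmonic functions in convex rings have convex level sets. Borell proved the Brunn--Minkowski inequality for the Newtonian capacity of convex bodies in \cite{Borell83}. In \cite{Borell84} he showed that the probability that killed Brownian motion hits a convex set is quasi-concave, meaning that its superlevel sets are convex. For equality cases and nonlinear versions see \cite{CJL,ColSal,Akman}.

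The known results for stable processes concern the case $q=0$. Novaga and Ruffini \cite{NR} proved quasi-concavity and the Brunn--Minkowski inequality for Riesz capacity when $\alpha=1$. Clark and Laugesen \cite{CL} recently obtained that inequality for $0<\alpha\le1$; see \cite{HHWZ} for an application. Starshapedness of level sets for fractional equations was studied in \cite{JKS}. Killing creates a new difficulty. The usual extension of $u_{K,\rho}$ to a half-space increases as one moves up from a point outside $K$, so its even reflection is not quasi-concave.

Here we ask whether Borell's two theorems hold for killed stable processes. For $0<\alpha\le1$ both do. In particular, for all nonempty compact sets $K_0,K_1$ and all $\rho_0,\rho_1>0$, the function $V(K,\rho)=\rho^\alpha S(K,\rho)$ satisfies
\begin{equation}\label{eq:intro}
V(K_0+K_1,\rho_0+\rho_1)^{\frac1{d+\alpha}}\ge V(K_0,\rho_0)^{\frac1{d+\alpha}}+V(K_1,\rho_1)^{\frac1{d+\alpha}}.
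\end{equation}
For small $\rho_i$ this gives the classical Brunn--Minkowski inequality, and for large $\rho_i$ it gives the inequality for Riesz capacity from \cite{NR,CL}. On the other hand, quasi-concavity does not hold for all $\alpha$: although it is true for $\alpha\le1$ and for $\alpha=2$, it fails just below $2$. We do not locate the index at which it first fails, and we do not decide \eqref{eq:intro} for $\alpha>1$.

Section \ref{sec:prelim} collects the potential theory that we need. It also introduces the extension used throughout, which is the usual one divided by $1+\kappa qy^\alpha$ for a suitable constant $\kappa$. Section \ref{sec:small} treats $0<\alpha\le1$. There Theorem \ref{thm:hit} compares the hitting probabilities of two compact sets with that of their Minkowski combination. Theorem \ref{thm:BM} contains \eqref{eq:intro}, its equality cases, and a multiplicative version for relativistic stable processes. In Section \ref{sec:large} we prove Theorem \ref{thm:fail}, which shows that balls are the only convex bodies for which quasi-concavity persists at all killing rates as $\alpha\uparrow2$. Section \ref{sec:examples} lists special cases and consequences, including Bessel capacities.

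\section{Preliminaries}\label{sec:prelim}
We work with a slightly larger family of processes. Let $0<\alpha<2$, $\beta=\alpha/2$, $m\ge0$, $\rho\in(0,\infty]$ and $q=\rho^{-\alpha}$, where $\rho=\infty$ is allowed only if $m>0$. Consider the killed L\'evy process with lifetime $\zeta$ and exponent
$$
\Psi(\xi)=q+(m^2+|\xi|^2)^{\beta}.
$$
For $m=0$ this is the process from the Introduction. For $m>0$ it is the relativistic stable process killed at rate $q+m^\alpha$. We put $u_{K,\rho}(x)=\PP_x(D_K<\zeta)$ and $S(K,\rho)=\int u_{K,\rho}\,\ud x$ as before. All compact sets are nonempty, $B$ is the closed unit ball, and a convex body is a compact convex set with nonempty interior.

The potential kernel $G$, whose Fourier transform is $1/\Psi$, is a mixture of Gaussian densities with respect to a finite measure. So it is smooth away from the origin, has negative radial derivative there, and tends to $0$ at infinity. For every compact $K$ there is a finite measure $\mu_K$ on $K$ such that $u_{K,\rho}=G*\mu_K$ everywhere on $K^c$ and almost everywhere on $K$; see \cite[Chapter II]{Bertoin} or \cite[Section 42]{Sato}. Its mass is the capacity
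\begin{equation}\label{eq:cap}
\Cp(K)=\Psi(0)S(K,\rho)=\inf\Big\{(2\pi)^{-d}\int\Psi|\widehat v|^2\,\ud\xi:\ v\in C_c^\infty(\R^d),\ v\ge1\text{ on }K\Big\}.
\end{equation}

Write $u=u_{K,\rho}$ and $T_t=e^{t(\Delta-m^2)}$. On $K^c$ the function $u$ is smooth and less than $1$, and it tends to $0$ at infinity. Since $(m^2-\Delta)^\beta u+qu=\mu_K$, Bochner's formula gives
\begin{equation}\label{eq:bochner}
\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty\big(T_tu(x)-u(x)\big)\frac{\ud t}{t^{1+\beta}}=qu(x),\qquad x\notin K.
\end{equation}
If $K$ is a convex body, then $\nabla u\ne0$ on $K^c$, as one sees by differentiating $G*\mu_K$ along the normal of a separating hyperplane. By quasi-left-continuity and dominated convergence,
\begin{equation}\label{eq:outer}
u_{K+\delta B,\rho}\downarrow u_{K,\rho}\quad\text{and}\quad S(K+\delta B,\rho)\downarrow S(K,\rho)\qquad\text{as }\delta\downarrow0.
\end{equation}

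Let $\HH=\R^d\times(0,\infty)$, with points $Z=(x,y)$, and let $e=(0,1)$. The extension of $u$ to $\HH$ from \cite{MO,CS,ST} is
$$
U(x,y)=\int_0^\infty T_tu(x)\eta_y(t)\,\ud t=P_y*u(x),\qquad
\eta_y(t)=\frac{y^\alpha e^{-y^2/4t}}{4^\beta\Gamma(\beta)\,t^{1+\beta}}.
$$
Here $\eta_y$ is a probability density. The function $U$ solves
$$
\Delta U+\frac{1-\alpha}{y}\,\partial_yU=m^2U\quad\text{in }\HH,
$$
where from now on $\Delta$ acts on all $d+1$ variables of functions on $\HH$. Let $\mathrm K_\nu$ be the modified Bessel function. The Fourier transform of $P_y$ is $\varphi_\beta(y\sqrt{m^2+|\xi|^2})$, where
$$
\varphi_\beta(r)=\frac{2^{1-\beta}}{\Gamma(\beta)}r^\beta\mathrm K_\beta(r),\qquad\varphi_\beta(0)=1.
$$
The identity $(r^\beta\mathrm K_\beta)'=-r^\beta\mathrm K_{1-\beta}$ gives
\begin{equation}\label{eq:phi}
r^{1-\alpha}\varphi_\beta'(r)=-\alpha\kappa\,\varphi_{1-\beta}(r),\qquad \kappa:=\frac{\Gamma(1-\beta)}{4^\beta\Gamma(1+\beta)}.
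\end{equation}
Explicitly, with $\nu=(d+\alpha)/2$,
\begin{equation}\label{eq:poisson}
P_y(x)=
\begin{cases}
c\,y^\alpha|Z|^{-d-\alpha}&\text{if }m=0,\\
c\,y^\alpha|Z|^{-\nu}\mathrm K_\nu(m|Z|)&\text{if }m>0.
\end{cases}
\end{equation}

We now define $F=F_{K,\rho}$ on $\overline\HH$ by
$$
F(x,0)=u(x),\qquad F(x,y)=\frac{U(x,y)}{h(y)},\qquad h(y)=1+\kappa qy^\alpha,
$$
and we put
$$
b_\rho(y)=\frac{1-\alpha}{y}+\frac{2h'(y)}{h(y)}.
$$
Division by $h$ is a Doob transform, known from the penalization of Bessel processes by their local time \cite{RVY}. It replaces killing on the boundary by an upward drift.

\begin{lemma}\label{lem:F}
The function $F$ has the following properties.
\begin{enumerate}
\item[(i)] It takes values in $[0,1]$, is upper semicontinuous on $\overline\HH$, is continuous off $K\times\{0\}$, and tends to $0$ at infinity.
\item[(ii)] It is real-analytic in $\HH$, where $\Delta F+b_\rho\,\partial_yF=m^2F$.
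\item[(iii)] For $x\notin K$ we have $F(x,y)=F(x,0)+O(y^2)$ as $y\to0$.
\item[(iv)] $F(0,y)=\big(S(K,\rho)+o(1)\big)P_y(0)/h(y)$ as $y\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernels $P_y$ have mass at most $1$, form an approximate identity as $y\to0$, are tight for bounded $y$, and are bounded by $Cy^{-d}$. The function $u$ is integrable, equals $1$ on $K$, is continuous on $K^c$ and vanishes at infinity. This gives (i).

The equation in (ii) follows from the one for $U$, because $(y^{1-\alpha}h')'=0$. Its coefficients are analytic, hence so is $F$.

For $x\notin K$ we have $|T_tu(x)-u(x)|\le Ct$. If we replace $e^{-y^2/4t}$ by $1$ in $U-u=\int(T_tu-u)\eta_y\,\ud t$, the error is therefore at most
$$
Cy^\alpha\int_0^\infty t^{-\beta}\min\{1,y^2/t\}\,\ud t=C'y^2.
$$
By \eqref{eq:bochner}, $U(x,y)=h(y)u(x)+O(y^2)$, which is (iii).

Finally, \eqref{eq:poisson} shows that $P_y(x)/P_y(0)$ is at most $1$ and tends to $1$ as $y\to\infty$. So (iv) follows by dominated convergence.
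\end{proof}

Unlike $U$, the function $F$ is monotone in the vertical variable.

\begin{lemma}\label{lem:mono}
If $S(K,\rho)>0$, then $\partial_yF<0$ in $\HH$.
\end{lemma}

\begin{proof}
Put $\omega=y^{1-\alpha}h^2$, so that $b_\rho=\omega'/\omega$, and let
$$
J=\omega\,\partial_yF=y^{1-\alpha}h\,\partial_yU-\alpha\kappa qU.
$$
Lemma \ref{lem:F}(ii) says that $\omega^{-1}\partial_yJ=(m^2-\Delta_x)F$. Differentiating in $y$, we get
\begin{equation}\label{eq:J}
\Delta J-b_\rho\,\partial_yJ=m^2J\quad\text{in }\HH.
\end{equation}

Let $0\le\chi\in C_c^\infty(\R^d)$ and $f=\mu_K*\chi$. The convolution $J_\chi$ of $J$ with $\chi$ in the variable $x$ also solves \eqref{eq:J}. By \eqref{eq:phi}, with $s=\sqrt{m^2+|\xi|^2}$, its Fourier transform in $x$ is
$$
-\alpha\kappa\,\widehat f(\xi)\,
\frac{\big(s^\alpha+\kappa q(ys)^\alpha\big)\varphi_{1-\beta}(ys)+q\varphi_\beta(ys)}{q+s^\alpha}.
$$
The fraction is bounded in $(\xi,y)$. It tends to $1$ as $y\to0$ and, for $\xi\neq0$, to $0$ as $y\to\infty$. Since $\widehat f$ is integrable, $J_\chi$ extends to a continuous function on $\overline\HH$ that vanishes at infinity, and $J_\chi(x,0)=-\alpha\kappa f(x)\le0$. The maximum principle gives $J_\chi\le0$. As $\chi$ is arbitrary, $J\le0$.

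By the strong maximum principle, either $J<0$ or $J\equiv0$. The second case cannot occur, because $F$ is positive in $\HH$ and vanishes at infinity.
\end{proof}

\section{Processes of index $\alpha\le1$}\label{sec:small}
Throughout this section $0<\alpha\le1$ and $m\ge0$ are fixed, $K_0,K_1\subset\R^d$ are compact, and $\theta_0,\theta_1>0$ have sum $1$. The parameters $\rho_0,\rho_1$ are both finite or, if $m>0$, possibly both infinite. We write
$$
K=\theta_0K_0+\theta_1K_1,\qquad\rho=\theta_0\rho_0+\theta_1\rho_1,\qquad F_i=F_{K_i,\rho_i}.
$$

\subsection{Hitting probabilities}
Our first result is a pointwise comparison.

\begin{theorem}\label{thm:hit}
For all $Z_0,Z_1\in\overline\HH$,
\begin{equation}\label{eq:main}
F_{K,\rho}(\theta_0Z_0+\theta_1Z_1)\ge\min\{F_0(Z_0),F_1(Z_1)\}.
\end{equation}
In particular, for all $x_0,x_1\in\R^d$,
$$
u_{K,\rho}(\theta_0x_0+\theta_1x_1)\ge\min\{u_{K_0,\rho_0}(x_0),u_{K_1,\rho_1}(x_1)\}.
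$$
If $L$ is compact and convex, then $u_{L,\rho}$ and $F_{L,\rho}$ are quasi-concave.
\end{theorem}

The proof rests on two lemmas. The first is the only place where $\alpha\le1$ is used.

\begin{lemma}\label{lem:drift}
The function $b_\rho$ is nonincreasing, and it is strictly decreasing if $\rho<\infty$. Let $I\subset\{0,1\}$ and $y_0,y_1\ge0$. Suppose that $y_i>0$ and $\sigma_i>0$ for $i\in I$, and that $\sum_{i\in I}\theta_i\sigma_i=1$. Then, with $y=\theta_0y_0+\theta_1y_1$,
\begin{equation}\label{eq:drift}
\sum_{i\in I}\theta_i\sigma_i^2\,b_{\rho_i}(y_i)\ge b_\rho(y).
\end{equation}
If $\rho<\infty$ and equality holds, then $I=\{0,1\}$ and $\sigma_ib_{\rho_i}(y_i)=b_\rho(y)$ for $i=0,1$.
\end{lemma}

\begin{proof}
It is enough to consider finite $\rho_i$, since the other case is a limit of this one. Put $r(y,\rho)=1/b_\rho(y)$, $z=\kappa(y/\rho)^\alpha$ and $\gamma=(1-\alpha)/(1+\alpha)\ge0$. Then
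\begin{equation}\label{eq:r}
r(y,\rho)=\frac{y}{1+\alpha}+\frac{2\alpha}{(1+\alpha)^2}\,\frac{y}{\gamma+z},
\qquad
\partial_y\frac{y}{\gamma+z}=\frac{1-\alpha}{\gamma+z}+\frac{\alpha\gamma}{(\gamma+z)^2}.
\end{equation}
So $r$ is concave in $y$ and strictly increasing in each variable. It is also homogeneous of degree one, hence jointly concave and superadditive on $(0,\infty)^2$. Therefore
$$
\sum_{i\in I}\theta_ir(y_i,\rho_i)\le r\Big(\sum_{i\in I}\theta_iy_i,\sum_{i\in I}\theta_i\rho_i\Big)\le r(y,\rho),
$$
and the last inequality is strict unless $I=\{0,1\}$. By the Cauchy--Schwarz inequality,
$$
1\le\sum_{i\in I}\frac{\theta_i\sigma_i^2}{r(y_i,\rho_i)}\cdot\sum_{i\in I}\theta_ir(y_i,\rho_i),
$$
with equality only if $\sigma_i$ is proportional to $r(y_i,\rho_i)$. All the assertions follow.
\end{proof}

The next lemma adapts the classical computation for quasi-concave envelopes, see \cite{Gabriel,Borell83,Borell84,ColSal}. It does not require any convexity of the sets.

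\begin{lemma}\label{lem:touch}
Let $Z_i=(x_i,y_i)\in\overline\HH$, $i=0,1$, with $Z_i\notin K_i\times\{0\}$ for at least one $i$. Let $\Xi$ be a $C^2$ function near $Z=(x,y)=\theta_0Z_0+\theta_1Z_1$ with $\partial_y\Xi(Z)<0$. Suppose that
\begin{equation}\label{eq:Phi}
(Z_0',Z_1')\mapsto\min\{F_0(Z_0'),F_1(Z_1')\}-\Xi(\theta_0Z_0'+\theta_1Z_1')
\end{equation}
has a local maximum on $\overline\HH\times\overline\HH$ at $(Z_0,Z_1)$. Put
$$
t=\min\{F_0(Z_0),F_1(Z_1)\},\qquad I=\{i:\ Z_i\notin K_i\times\{0\},\ F_i(Z_i)=t\}.
$$
Then $I\neq\emptyset$, and the following hold, with derivatives of $F_i$ taken at $Z_i$ and those of $\Xi$ at $Z$.
\begin{enumerate}
\item[(a)] For $i\in I$ we have $y_i>0$ and $\sigma_i\nabla F_i=\nabla\Xi$, where $\sigma_i>0$ and $\sum_{i\in I}\theta_i\sigma_i=1$.
\item[(b)] If the vectors $v_i$, $i\in I$, are such that $\nabla F_i\cdot v_i$ does not depend on $i$, and $v=\sum_{i\in I}\theta_iv_i$, then
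$$
\sum_{i\in I}\theta_i\sigma_i\,D^2F_i(v_i,v_i)\le D^2\Xi(v,v).
$$
\item[(c)] $\Delta\Xi+b_\rho(y)\,\partial_y\Xi\ge m^2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F_i\le1$, with equality on $K_i\times\{0\}$, so $I\ne\emptyset$. Keep $Z_j$ fixed for $j\notin I$. Then the minimum in \eqref{eq:Phi} is locally the minimum over $i\in I$.

Suppose that $y_i=0$ for some $i\in I$, and replace $Z_i$ by $Z_i+se$. By Lemma \ref{lem:F}(iii), the minimum changes by $O(s^2)$, while $\Xi$ decreases at a linear rate. This contradicts maximality, so $y_i>0$.

At an interior local maximum of a minimum of $C^1$ functions, some convex combination of their gradients vanishes. Hence $\lambda_i\nabla F_i=\theta_i\nabla\Xi$ for $i\in I$, where $\lambda_i\ge0$ and $\sum_{i\in I}\lambda_i=1$. Since $\nabla\Xi\neq0$, each $\lambda_i$ is positive. This proves (a), with $\sigma_i=\lambda_i/\theta_i$.

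For (b), let $p=\nabla F_i\cdot v_i$ and note that $p=\nabla\Xi\cdot v$. Let $A$ be the left-hand side in (b), and consider the curves
$$
Z_i(s)=Z_i+sv_i+\frac{s^2}2\,\sigma_i\big(A-D^2F_i(v_i,v_i)\big)\frac{\nabla\Xi}{|\nabla\Xi|^2},\qquad i\in I.
$$
The quadratic terms cancel in the combination, which therefore equals $Z+sv$. For each $i\in I$ we have $F_i(Z_i(s))=t+sp+s^2A/2+o(s^2)$. Maximality now gives $A\le D^2\Xi(v,v)$.

Finally, apply (b) with $v_i=\sigma_iv$ and sum over an orthonormal basis of vectors $v$. By Lemma \ref{lem:F}(ii) and (a),
\begin{equation}\label{eq:chain}
\Delta\Xi\ge\sum_{i\in I}\theta_i\sigma_i^3\Delta F_i
=m^2t\sum_{i\in I}\theta_i\sigma_i^3-\partial_y\Xi\sum_{i\in I}\theta_i\sigma_i^2b_{\rho_i}(y_i)
\ge m^2t-b_\rho(y)\,\partial_y\Xi.
\end{equation}
The last step uses Jensen's inequality and \eqref{eq:drift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
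By \eqref{eq:outer}, it suffices to prove \eqref{eq:main} with $F=F_{K+\delta B,\rho}$ on the left, for each $\delta>0$. Suppose that
$$
M:=\sup_{Z_0,Z_1\in\overline\HH}\big(\min\{F_0(Z_0),F_1(Z_1)\}-F(\theta_0Z_0+\theta_1Z_1)\big)>0.
$$
As $\eps\to0$, we have $F(x,\eps)\to1$ uniformly for $x\in K$. Fix $\eps>0$ such that $F(x,\eps)>1-M$ on $K$, and put $\Xi(x,y)=F(x,y+\eps)$. By Lemma \ref{lem:mono}, $\Xi\le F$ and $\partial_y\Xi<0$ on $\overline\HH$.

The supremum of \eqref{eq:Phi} is thus at least $M$, and by Lemma \ref{lem:F}(i) it is attained at some $(Z_0,Z_1)$. By the choice of $\eps$, we cannot have $Z_i\in K_i\times\{0\}$ for both $i$. Lemma \ref{lem:touch}(c) and the equation for $F$ give
$$
m^2\big(t-\Xi(Z)\big)\le\big(b_\rho(y)-b_\rho(y+\eps)\big)\,\partial_y\Xi(Z).
$$
The left-hand side is nonnegative, and it is positive if $m>0$. The right-hand side is nonpositive, and it is negative if $\rho<\infty$. This contradiction proves \eqref{eq:main}. For the last assertion, take $K_0=K_1=L$ and $\rho_0=\rho_1$.
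\end{proof}

\subsection{Mean volume of the sausage}
We next deduce the Brunn--Minkowski inequalities. Recall that $V(K,\rho)=\rho^\alpha S(K,\rho)$. When $m=0$, scaling gives $V(cK,c\rho)=c^{d+\alpha}V(K,\rho)$, so part (i) below is equivalent to \eqref{eq:intro}.

\begin{theorem}\label{thm:BM}
\leavevmode
\begin{enumerate}
\item[(i)] If $m=0$, then
\begin{equation}\label{eq:BM}
V(K,\rho)^{\frac1{d+\alpha}}\ge\theta_0V(K_0,\rho_0)^{\frac1{d+\alpha}}+\theta_1V(K_1,\rho_1)^{\frac1{d+\alpha}}.
\end{equation}
\item[(ii)] If $m>0$ and $\rho_0=\rho_1$, then $S(K,\rho)\ge S(K_0,\rho)^{\theta_0}S(K_1,\rho)^{\theta_1}$.
\item[(iii)] If $m=0$ and $K_0,K_1$ are convex bodies, then equality holds in \eqref{eq:BM} if and only if $K_0/\rho_0$ and $K_1/\rho_1$ are translates of each other.
\end{enumerate}
\end{theorem}

For the equality cases we use the scheme of \cite{CJL,ColSal}, see also \cite{CL}. We first show that equality forces \eqref{eq:main} to be attained at every point, and then that the level sets are homothetic. In the next two lemmas $m=0$, the sets $K_0,K_1$ are convex bodies, $F=F_{K,\rho}$, and
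$$
F^*(Z)=\max\big\{\min\{F_0(Z_0),F_1(Z_1)\}:\ Z_0,Z_1\in\overline\HH,\ \theta_0Z_0+\theta_1Z_1=Z\big\},\qquad Z\in\HH.
$$
By Lemma \ref{lem:F}(i), the maximum is attained and $F^*$ is upper semicontinuous. By Theorem \ref{thm:hit} and Lemma \ref{lem:mono}, $F^*\le F<1$ in $\HH$. We also record that, for $m=0$ and any compact $L$, Lemma \ref{lem:F}(iv) and \eqref{eq:poisson} give
\begin{equation}\label{eq:far}
\lim_{y\to\infty}y^{d+\alpha}F_{L,\rho}(0,y)=c(d,\alpha)\,V(L,\rho),\qquad c(d,\alpha)>0.
\end{equation}

\begin{lemma}\label{lem:eq1}
If $V(K_0,\rho_0)=V(K_1,\rho_1)=V(K,\rho)$, then $F^*=F$ in $\HH$.
\end{lemma}

\begin{proof}
We first check that $\Delta F^*+b_\rho\,\partial_yF^*\ge0$ in the viscosity sense. Let $\Xi$ be a $C^2$ function such that $F^*-\Xi$ has a local maximum at $Z\in\HH$. Let $(Z_0,Z_1)$ attain $t=F^*(Z)<1$. By Lemma \ref{lem:touch}(c), we only need to show that $\partial_y\Xi(Z)<0$.

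We may assume that $y_1>0$. If $F_0(Z_0)>t$, put $v=0$. Otherwise put $v=-e$ when $y_0>0$, and $v=(\nabla u_{K_0,\rho_0}(x_0),0)\ne0$ when $y_0=0$. If $\delta>0$ is small, there is $c>0$ such that
$$
F_0(Z_0+\delta sv)\ge t+cs,\qquad F_1\big(Z_1-se-\delta s\theta_0\theta_1^{-1}v\big)\ge t+cs
$$
for small $s>0$. Hence $F^*(Z-\theta_1se)\ge t+cs$, and so $\partial_y\Xi(Z)<0$.

It follows that $E=h(F-F^*)$ is a nonnegative, lower semicontinuous viscosity supersolution for $\mathcal L=\Delta+\frac{1-\alpha}y\partial_y$. By the strong maximum principle for viscosity solutions \cite{BDL}, either $E\equiv0$ or $E>0$. Suppose that $E>0$. The function $\Theta(Z)=y^\alpha|Z-e|^{-d-\alpha}$ vanishes on $\partial\HH$ and at infinity, and
$$
\mathcal L\Theta=(d+\alpha)(1+\alpha)\,y^{\alpha-1}|Z-e|^{-d-\alpha-2}>0.
$$
Choose $c>0$ with $E\ge c\Theta$ on the sphere $|Z-e|=1/2$. Then $E-c\Theta$ cannot have a negative minimum outside this sphere, so $E\ge c\Theta$ there. Thus $(F-F^*)(0,y)\ge c'y^{-d-\alpha}$ for large $y$. But $F^*\ge\min\{F_0,F_1\}$, so \eqref{eq:far} gives $(F-F^*)(0,y)=o(y^{-d-\alpha})$. Hence $E\equiv0$.
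\end{proof}

\begin{lemma}\label{lem:eq2}
If $F^*=F$ in $\HH$, then $K_0/\rho_0$ and $K_1/\rho_1$ are translates of each other.
\end{lemma}

\begin{proof}
Let $Z\in\HH$, and let $(Z_0,Z_1)$ attain $F^*(Z)$. Lemma \ref{lem:touch} applies with $\Xi=F$, and both inequalities in \eqref{eq:chain} are equalities. By Lemma \ref{lem:drift}, $I=\{0,1\}$ and
\begin{equation}\label{eq:first}
F_i(Z_i)=F(Z),\qquad\sigma_i\nabla F_i(Z_i)=\nabla F(Z),\qquad\sigma_ib_{\rho_i}(y_i)=b_\rho(y).
\end{equation}
The difference of the two sides in Lemma \ref{lem:touch}(b) is a nonnegative quadratic form. It vanishes at $(\sigma_0v,\sigma_1v)$ for each vector $v$ of a basis, so these pairs lie in its kernel. Pairing them with $(\tau,0)$ and $(0,\tau)$, we obtain
\begin{equation}\label{eq:second}
\sigma_i^2D^2F_i(Z_i)\tau=D^2F(Z)\tau\qquad\text{for all }\tau\perp\nabla F(Z).
\end{equation}

For large $R$, a point of the compact set $\{F\ge F(e)\}$ farthest from $-Re$ lies in $\HH$, and the level surface of $F$ has positive principal curvatures there. Near this point, $t=F$ and $n=-\nabla F/|\nabla F|$ are coordinates; denote the inverse map by $\Lambda(t,n)$. By \eqref{eq:second}, the same holds for $F_i$ near the corresponding point $Z_i$, with inverse map $\Lambda_i(t,n)$. The set $\{F_i\ge t\}$ is convex, so $\Lambda_i(t,n)$ is its only boundary point with outer normal $n$. Hence the maximizing pair for $\Lambda(t,n)$ is $(\Lambda_0(t,n),\Lambda_1(t,n))$.

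The tangential part of \eqref{eq:second} says that $\partial_n\Lambda_i=\sigma_i\partial_n\Lambda$. The normal part says that $\sigma_i=|\nabla F|/|\nabla F_i|$ does not depend on $n$. Locally, therefore,
$$
\Lambda_i(t,n)=\sigma_i(t)\Lambda(t,n)+a_i(t).
$$
Since $n\cdot\partial_t\Lambda_i=-1/|\nabla F_i|=\sigma_i\,n\cdot\partial_t\Lambda$, we get $n\cdot(\sigma_i'\Lambda+a_i')=0$. Differentiating in $n$ and using $n\cdot\partial_n\Lambda=0$ gives $\sigma_i'\Lambda+a_i'=0$. As $\Lambda(t,\cdot)$ is not constant, $\sigma_i$ and $a_i$ are constant. Note that $\theta_0a_0+\theta_1a_1=0$. By analyticity,
\begin{equation}\label{eq:homothety}
F_i(\sigma_iZ+a_i)=F(Z)\qquad\text{whenever }Z\in\HH\text{ and }\sigma_iZ+a_i\in\HH.
\end{equation}

Suppose that some $a_i$ has a positive last coordinate. Let $Z\to(x,0)$ in \eqref{eq:homothety}, with $x$ interior to $K$. We find that $F_i=1$ at a point of $\HH$, contrary to Lemma \ref{lem:mono}. So both $a_i$ are horizontal, and $y_i=\sigma_iy$. The last identity in \eqref{eq:first} now reads $r(y,\rho_i/\sigma_i)=r(y,\rho)$, with $r$ as in \eqref{eq:r}. Hence $\sigma_i=\rho_i/\rho$.

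Finally, let $y\to0$ in \eqref{eq:homothety}. A hitting probability equals $1$ exactly on the set being hit, so $K_i$ is a translate of $\sigma_iK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
(i) Put $\ell_i=V(K_i,\rho_i)^{1/(d+\alpha)}$ and $\ell=\theta_0\ell_0+\theta_1\ell_1$. If $\ell_0=0$, we use that $K$ contains a translate of $\theta_1K_1$ and that $V$ is monotone in both arguments. This gives $V(K,\rho)\ge V(\theta_1K_1,\theta_1\rho_1)=\ell^{d+\alpha}$. The case $\ell_1=0$ is the same. If $\ell_0,\ell_1>0$, apply \eqref{eq:main} with $Z_i=(0,R\ell_i)$, multiply by $R^{d+\alpha}$ and let $R\to\infty$. By \eqref{eq:far}, $V(K,\rho)\ell^{-d-\alpha}\ge1$.

(ii) We may assume that $S_i=S(K_i,\rho)>0$ for both $i$. By \eqref{eq:poisson}, the function $g(y)=P_y(0)/h(y)$ satisfies $g(R+s)/g(R)\to e^{-ms}$ as $R\to\infty$. Apply \eqref{eq:main} with $Z_i=(0,R+m^{-1}\log S_i)$, divide by $g(R)$ and use Lemma \ref{lem:F}(iv). In the limit, $S(K,\rho)S_0^{-\theta_0}S_1^{-\theta_1}\ge1$.

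(iii) The condition is sufficient by convexity and scaling. Conversely, suppose that equality holds. Replace $(K_i,\rho_i)$ by $(K_i/\ell_i,\rho_i/\ell_i)$ and $\theta_i$ by $\theta_i\ell_i/\ell$. This leaves $K_i/\rho_i$ unchanged and makes all three values of $V$ equal to $1$. Now apply Lemmas \ref{lem:eq1} and \ref{lem:eq2}.
\end{proof}

\section{Processes of index close to $2$}\label{sec:large}
In this section $d\ge2$, $m=0$ and $3/2\le\alpha<2$. We put
$$
\eps=\sin(\pi\alpha/2),\qquad R=\log(1/\eps),\qquad N=\eps R^{-\alpha},
$$
so that $R\to\infty$ as $\alpha\uparrow2$.

\begin{theorem}\label{thm:fail}
Let $K\subset\R^d$ be a convex body that is not a ball. There is $\alpha_0<2$ such that, for every $\alpha\in(\alpha_0,2)$, the function $u_{K,1/R}$ is not quasi-concave.
\end{theorem}

By scaling, for these $\alpha$ and any prescribed killing rate, some dilate of $K$ is a counterexample. At the rate $q=R^\alpha$, small jumps dominate the hitting probability within distance $1$ of $K$, and a single large jump dominates it farther away. The following lemma makes this precise. Let $p_\alpha$ be the density of the stable process, started at $0$, at an independent exponential time $\zeta$ with rate $R^\alpha$.

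\begin{lemma}\label{lem:kernel}
As $\alpha\uparrow2$, the functions $N^{-1}p_\alpha(x)$ tend to $c_d|x|^{-d-2}$ locally uniformly on $\{|x|>1\}$, where $c_d>0$. They tend to $\infty$ locally uniformly on $\{0<|x|<1\}$.
\end{lemma}

\begin{proof}
Let $Y_s$ be the kernel of $(s-\Delta)^{-1}$ on $\R^d$. It decreases in $s$ and in $|x|$. Moreover, $Y_s(x)=s^{d/2-1}Y_1(\sqrt s\,x)$, and $Y_1(x)\sim c|x|^{(1-d)/2}e^{-|x|}$ at infinity. By Stieltjes inversion,
$$
\frac1{1+\lambda^\beta}=\int_0^\infty\frac{w(s)}{s+\lambda}\,\ud s,\qquad
w(s)=\frac\eps\pi\,\frac{s^\beta}{s^{2\beta}+2s^\beta\cos\pi\beta+1}.
$$
In particular $\int_0^\infty w(s)(1+s)^{-1}\ud s=1/2$, and
$$
p_\alpha(x)=R^d\int_0^\infty Y_s(Rx)w(s)\,\ud s.
$$
Note that $s^{2\beta}+2s^\beta\cos\pi\beta+1\ge(1-s^\beta)^2$.

Let $|x|\ge1+\delta$, and choose $s_0\in(1/4,1)$ with $\sqrt{s_0}\,(1+\delta)>1$. We split the integral at $1/4$ and $s_0$. After the substitution $\sigma=R^2s$, dominated convergence shows that the first part of $N^{-1}p_\alpha(x)$ satisfies
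$$
N^{-1}\int_0^{R^2/4}Y_\sigma(x)w(\sigma/R^2)\,\ud\sigma\to\frac1\pi\int_0^\infty\sigma Y_\sigma(x)\,\ud\sigma=c_d|x|^{-d-2},
$$
uniformly in $x$. On $[1/4,s_0]$ we have $w\le C\eps$, so the second part is $O(R^{d+2}e^{-R/2})$. For $s\ge s_0$ and large $R$ we have $(1+s)Y_s(Rx)\le Ce^{-(1+\delta')R}$ with some $\delta'>0$. Since $\eps=e^{-R}$, the third part is $O(R^{d+2}e^{-\delta'R})$.

Now let $0<|x|\le1-\delta$, and choose $s_1>1$ with $\sqrt{s_1}\,(1-\delta)<1$. Since $\int_{s_1}^\infty w(s)(1+s)^{-1}\ud s=O(\eps)$, we have $\int_0^{s_1}w\,\ud s\ge1/4$ for $\alpha$ close to $2$. Hence $p_\alpha(x)\ge\frac14R^dY_{s_1}(Rx)\ge ce^{-(1-\delta')R}$ for some $\delta'>0$, and so $N^{-1}p_\alpha(x)\to\infty$.
\end{proof}

For a convex body $K$, put
$$
W(x)=\int_K|x-z|^{-d-2}\,\ud z,\qquad x\notin K.
$$
The next lemma applies Alexandrov's method of moving planes to a parallel surface, as was done for diffusion equations in \cite{MS}.

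\begin{lemma}\label{lem:planes}
If $W$ is constant on $\partial(K+B)$, then $K$ is a ball.
\end{lemma}

\begin{proof}
The convex body $D=K+B$ has $C^1$ boundary. Fix a direction $v$, and move a hyperplane orthogonal to $v$ to its critical position $H$, see \cite[Chapter 5]{Fraenkel}. Let $H^\pm$ be the two open half-spaces, and let $x\mapsto x'$ be the reflection in $H$. Then $(D\cap H^+)'\subset D$. In addition, either there is $p\in\partial D\cap H^+$ with $p'\in\partial D$, or there is $p\in\partial D\cap H$ at which $v$ is tangent to $\partial D$.

We claim that $(K\cap H^+)'\subset K$. Let $x\in K\cap H^+$ and $z\in x'+B$. If $z\in H^-$, then $z'\in(x+B)\cap H^+\subset D\cap H^+$, so $z\in D$. Otherwise $|z-x|\le|z-x'|\le1$, and again $z\in D$. Thus $x'+B\subset K+B$, which gives $x'\in K$.

So $K$ is the disjoint union of a set symmetric about $H$ and a set $A\subset H^-$. If $|A|>0$, then $W(p')>W(p)$ in the first case and $\partial_vW(p)\neq0$ in the second. Both contradict the assumption, so $K$ is symmetric about $H$. A convex body with a hyperplane of symmetry in every direction is a ball.
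\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Write $u=u_{K,1/R}$. For $\delta>0$, the strong Markov property and the lack of memory of $\zeta$ give
$$
\PP_x(X_\zeta\in K)\le u(x)\le\frac{\PP_x(X_\zeta\in K+\delta B)}{\PP_0(|X_\zeta|\le\delta)}.
$$
The denominator tends to $1$ as $\alpha\uparrow2$, because $X_\zeta$ has characteristic function $(1+|\xi/R|^\alpha)^{-1}$ under $\PP_0$. We apply Lemma \ref{lem:kernel} and then let $\delta\to0$, to obtain
\begin{equation}\label{eq:limit}
\lim_{\alpha\uparrow2}\frac{u(x)}N=
\begin{cases}
c_dW(x)&\text{if }\dist(x,K)>1,\\
\infty&\text{if }\dist(x,K)<1.
\end{cases}
\end{equation}

Let $D=K+B$. By Lemma \ref{lem:planes}, $W$ is not constant on the connected $C^1$ hypersurface $\partial D$. So its derivative is positive along some tangent vector at some $p\in\partial D$. Tilting this vector slightly outwards, we obtain $v$ such that $\partial_vW(p)>0$ and $p+sv\notin D$ for all $s>0$.

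For small $s>0$, the point $x_1=p+2sv$ satisfies $W(p+sv)<W(x_1)$. Choose $x_0$ in the interior of $D$, so close to $p$ that $x=(x_0+x_1)/2$ lies outside $D$ and $W(x)<W(x_1)$. By \eqref{eq:limit}, $u(x)<\min\{u(x_0),u(x_1)\}$ for all $\alpha$ close to $2$.
\end{proof}

\section{Examples}\label{sec:examples}
We finish with some special cases of the results of Section \ref{sec:small}. Here $0<\alpha\le1$, the sets $K_0,K_1$ are compact, and $K=\theta_0K_0+\theta_1K_1$.

\medskip
\noindent 1. \textbf{Stable processes with a fixed killing rate.}

Take $m=0$ and $\rho_0=\rho_1$. By Theorem \ref{thm:BM}(i) and \eqref{eq:cap}, the $q$-capacity satisfies
$$
\Cp(K)^{\frac1{d+\alpha}}\ge\theta_0\Cp(K_0)^{\frac1{d+\alpha}}+\theta_1\Cp(K_1)^{\frac1{d+\alpha}}
$$
for every $q>0$, and so does the mean volume of the sausage. For convex bodies, equality holds only for translates. The exponent in \eqref{eq:BM} is optimal by scaling, but we do not claim that it remains optimal when $q$ is fixed.

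By Theorem \ref{thm:hit}, if $L$ is a convex body, then the solution $u_{L,\rho}$ of
$$
(-\Delta)^{\alpha/2}u+qu=0\ \text{ in }\R^d\setminus L,\qquad u=1\ \text{ on }L,\qquad u(\infty)=0,
$$
has convex superlevel sets.

\medskip
\noindent 2. \textbf{Volume and Riesz capacity.}

Let $m=0$ and $|K_i|>0$. We have $S(L,\rho)\to|L|$ as $\rho\to0$. Taking $\rho_i=\lambda|K_i|^{1/d}$ in \eqref{eq:BM} and letting $\lambda\to0$ gives the classical Brunn--Minkowski inequality.

Now let $d>\alpha$, and let $C_\alpha$ be the Riesz capacity, given by the infimum in \eqref{eq:cap} with $\Psi(\xi)=|\xi|^\alpha$. Then $\rho^{-2\alpha}V(L,\rho)\to C_\alpha(L)$ as $\rho\to\infty$. If $C_\alpha(K_i)>0$, we take $\rho_i=\lambda C_\alpha(K_i)^{1/(d-\alpha)}$ and let $\lambda\to\infty$. This recovers the inequality of \cite{NR,CL},
$$
C_\alpha(K)^{\frac1{d-\alpha}}\ge\theta_0C_\alpha(K_0)^{\frac1{d-\alpha}}+\theta_1C_\alpha(K_1)^{\frac1{d-\alpha}}.
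$$

\medskip
\noindent 3. \textbf{Bessel capacities.}

For $m=1$ and $\rho=\infty$, $G$ is the Bessel kernel of order $\alpha$, and $\Cp$ is the Bessel capacity $C_{\alpha/2,2}$ of \cite{AH}. Theorem \ref{thm:BM}(ii) gives
$$
C_{s,2}(K)\ge C_{s,2}(K_0)^{\theta_0}\,C_{s,2}(K_1)^{\theta_1},\qquad0<s\le1/2.
$$
By Theorem \ref{thm:hit}, the corresponding equilibrium potentials of convex bodies are quasi-concave. Both statements also hold for the relativistic stable process with exponent $(m^2+|\xi|^2)^{\alpha/2}-m^\alpha$, killed at any rate that is at least $m^\alpha$.

\medskip
\noindent 4. \textbf{Sets of given mean width or diameter.}

Let $m\ge0$, let $L$ be compact, and let $w>0$ be the mean width of its convex hull. Then
$$
S(L,\rho)\le S\big(\tfrac w2B,\rho\big).
$$
Indeed, by Hadwiger's theorem \cite[Section 3.3]{Schneider}, there are Minkowski averages $L_j$ of finitely many rotated copies of the convex hull that converge to $\frac w2B$ in the Hausdorff metric. Theorem \ref{thm:BM} gives $S(L_j,\rho)\ge S(L,\rho)$, and we pass to the limit using \eqref{eq:outer}. Since $w$ is at most the diameter of $L$, the ball also maximizes the mean volume of the sausage among compact sets of given diameter.

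\end{document}
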